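\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\capac}{\mathsf{cap}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{A short proof that Whitehead minimization is fully polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roig, Ventura and Weil showed that a smallest automorphic image of a
word, a cyclic word or a finitely generated subgroup of a free group
can be found in time polynomial in the size of the input and in the
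rank of the group.  Their proof quotes the Whitehead--Gersten theorem
and the polynomial-time minimization of submodular functions.  We give
a short proof which quotes neither.  It rests on counting the cosets
of the subgroup that are split by a subset of the free group, and it
uses only the basic properties of Stallings graphs and the
Ford--Fulkerson algorithm.  The length reduction theorem of Whitehead
and Gersten is proved along the way, in about a page.
\end{abstract}

\bigskip

Let $F$ be a free group with a finite basis $A$ of cardinality $r$.
The size of an element of $F$ is its length, and the size of a
finitely generated subgroup is the number of vertices of its Stallings
graph.  The size of a conjugacy class, of elements (a \emph{cyclic
word}) or of subgroups, is the least size of one of its members.
Given an object of one of these four kinds, the \emph{Whitehead
minimization problem} (WMP) asks for a smallest image of it under
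$\Aut(F)$, and for an automorphism producing that image.

Roig, Ventura and Weil \cite{RVW} proved that the WMP can be solved in
time polynomial in the size of the input and in $r$.  Their algorithm
repeatedly applies a size-reducing Whitehead automorphism, which it
finds by computing a minimum cut.  The justification has three parts:
\begin{itemize}
\item[(1)] a formula of Gersten, expressing the change of size under a
Whitehead automorphism by means of a cut, which they prove by a case
analysis of foldings and trimmings;
\item[(2)] the theorem that an object which no Whitehead automorphism
shortens has minimum size in its orbit, which they quote;
\item[(3)] a polynomial algorithm for minimum cuts in hypergraphs,
for which they quote the minimization of arbitrary submodular
functions.
\end{itemize}
The group-theoretic difficulty lies in (2).  For words, this is a
theorem of Whitehead \cite{Whitehead}, whose topological proof was
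translated into graph theory by Dicks \cite{Dicks2}; proofs by peak
reduction are due to Rapaport \cite{Rapaport} and to Higgins and
Lyndon \cite{HL}.  For subgroups, it was announced by Gersten
\cite{Gersten} and proved by Kalajd\v zievski \cite{Kalajd}.
Bestvina, Feighn and Handel \cite{BFH} approach Gersten's results
through contractible subcomplexes of the spine of Outer space.

We keep the strategy of the algorithm in \cite{RVW}, and we derive
both (1) and (2) from one observation.  Given a subgroup $H$, call
\emph{capacity} of a set $X\subseteq F$ the number of cosets $gH$
meeting both $X$ and its complement.  This function does not refer to
a basis.  Yet, for every basis $B$ and every $b\in B$, the number of
$b$-edges in the Stallings graph of $H$ is the capacity of either side
of a $b$-edge in the Cayley tree of $B$.  Two bases can thus be
compared directly, without joining them by a sequence of elementary
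moves.  As for (3), a classical construction of Lawler \cite{Lawler}
reduces it to a search for augmenting paths.  This also lowers the
bound $O((n^2r^4+n^3r^2)\log(nr))$ of \cite{RVW}, for a subgroup given
by generators of total length $n$, to $O(n^3\log(nr))$.

Several of the ideas used here come from earlier work.  The Whitehead
graph appears as the local picture of a family of cosets in the line
patterns of Cashen and Macura \cite{CM}.  Inspecting a two-coloring of
$F$ at a farthest place where the color changes is how Dicks
\cite{Dicks1} proves Whitehead's cut-vertex lemma, and he also treats
$1$ as an extra letter, as we do.  The uncrossing step in
Lemma~\ref{lemma key} is that of Gomory and Hu \cite{GH}, and
inequalities of the same type, for cuts of the Whitehead graph, are
standard in peak reduction.  Our contribution is the resulting proof
of (2), in Section~\ref{sec global}, which we have not seen elsewhere.

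Section~\ref{sec problem} sets up the problem and introduces
capacities.  Statements (1) and (2) are proved in Section~\ref{sec
minima}, and the algorithm is given in Section~\ref{sec main}.

We adopt two conventions from \cite{RVW}.  The automorphism is output
as a list of Whitehead automorphisms, which we do not multiply out.
And time means bit cost: we count \emph{operations} on letters,
vertices and pointers, each of which takes logarithmic time.

%%%%%%%%%%%%%%%%%%%%%%
\section{The minimization problem}\label{sec problem}

We write $\bar u$ for $u\inv$, and we let $\tilde A=A\cup\bar A$ and
$\hat A=\tilde A\cup\{1\}$.  Unless another basis is specified,
elements of $F$ are viewed as reduced words over $\tilde A$.
Throughout, $H$ is a finitely generated subgroup of $F$.  We assume
that $H\ne1$, since otherwise there is nothing to minimize.

\subsection{Stallings graphs}\label{sec graphs}

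The material in this subsection is standard, see \cite{Stallings,KM}.
The \emph{Schreier graph} of $H$ has the right cosets of $H$ as
vertices, and an $a$-edge from $Hg$ to $Hga$ for each $a\in A$.  Such
an edge reads $\bar a$ when it is traveled backwards, and a path is
\emph{reduced} if it reads a reduced word.  The \emph{Stallings graph}
$\Gamma_A(H)$ is the union of the reduced closed paths at the base
vertex $x_0=H$.  It is a finite connected graph with fundamental group
$H$, and the size $|H|$ is its number of vertices.

The same construction applies to any basis $B$ of $F$.  For $b\in B$,
let $d_B(b)=d_B(\bar b)$ be the number of $b$-edges of $\Gamma_B(H)$.
If $\phi\in\Aut(F)$ and $B=\phi\inv(A)$, then $\Gamma_A(\phi(H))$ is
just $\Gamma_B(H)$ relabeled.  Computing its Euler characteristic, we
get
\begin{equation}\label{eq size}
|\phi(H)|=1-\rank(H)+\sum_{b\in B}d_B(b).
\end{equation}

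\begin{fact}\label{fact folding}
Consider a connected pointed graph with $k$ edges labeled in $A$,
whose closed paths at the base vertex represent exactly the elements
of $H$.  Folding it, and then removing leaves other than the base
vertex as long as possible, yields $\Gamma_A(H)$.  Each step deletes
an edge, so this takes $O(k^2)$ operations.  In this way one computes
$\Gamma_A(H)$ from a bouquet of generators of $H$, and
$\Gamma_A(\phi(H))$ from the graph obtained by replacing each $a$-edge
of $\Gamma_A(H)$ by a path reading $\phi(a)$.
\end{fact}

\subsection{Reduction to the subgroup case}\label{sec reduction}

It is enough to solve the WMP for subgroups.  Indeed, automorphic
orbits are closed under conjugation.  So if $\phi(H)$ has minimum size
in the orbit of $H$, then its conjugacy class has minimum size in the
orbit of the class of $H$.

Next, a word $u\ne1$ has a reduced factorization $u=st\bar s$ with $t$
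cyclically reduced, and then $|\langle u\rangle|=|s|+|t|$.  In
particular, $|\langle u\rangle|\le|u|\le2|\langle u\rangle|$.  If
$\langle\phi(u)\rangle$ has minimum size in the orbit of $\langle
u\rangle$, then $\phi(u)$ is cyclically reduced, as a conjugation
would otherwise lower the size.  Hence, for all $\psi\in\Aut(F)$,
$$|\phi(u)|=|\langle\phi(u)\rangle|\le|\langle\psi(u)\rangle|\le|\psi(u)|,$$
and $\phi$ solves the WMP for the word $u$ and for its cyclic word.

\subsection{The capacity of a subset of $F$}\label{sec capacity}

Say that a set $X$ \emph{splits} a set $D$ if $D\cap X$ and
$D\setminus X$ are both non-empty.  The \emph{capacity} $\capac(X)$ of
a subset $X$ of $F$ is the number, possibly infinite, of left cosets
$gH$ that it splits.

\begin{lemma}\label{lemma capacity}
If $X,Z\subseteq F$ and $g\in F$, then
$\capac(gX)=\capac(F\setminus X)=\capac(X)$ and
$$\capac(X\cup Z)+\capac(X\cap Z)\le\capac(X)+\capac(Z).$$
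\end{lemma}

\begin{proof}
The equalities are clear, and we check the inequality one coset $D$ at
a time.  Let $\mu(X)$ be $1$ if $X$ meets $D$, and $0$ otherwise.
Then $\mu(X\cup Z)=\max(\mu(X),\mu(Z))$ and $\mu(X\cap
Z)\le\min(\mu(X),\mu(Z))$, so $\mu$ satisfies the inequality.  So does
$X\mapsto\mu(F\setminus X)$, and the contribution of $D$ to
$\capac(X)$ is $\mu(X)+\mu(F\setminus X)-1$.
\end{proof}

Some capacities can be read off the Stallings graph.  Let $\iota(w)$
be the first letter of $w\in F$, with $\iota(1)=1$, and for
$Y\subseteq\hat A$ let
$$C(Y)=\{w\in F\mid\iota(w)\in Y\}.$$
The \emph{link} $L(x)\subseteq\hat A$ of a vertex $x$ of $\Gamma_A(H)$
consists of the letters that can be read from $x$ in $\Gamma_A(H)$,
together with $1$ if $x=x_0$.  Apart from this symbol $1$ and a choice
of orientation, the links are the hyperedges of the Whitehead
hypergraph of \cite{RVW}.

\begin{lemma}\label{lemma links}
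Every link has at least two elements.  If $Y\subseteq\hat A$, then
$\capac(C(Y))$ is the number of vertices $x$ of $\Gamma_A(H)$ such
that $Y$ splits $L(x)$.
\end{lemma}

\begin{proof}
For a vertex $x=Hg$ of the Schreier graph, the labels of the reduced
paths from $x$ to $x_0$ form the left coset $D_x=g\inv H$.  Each left
coset arises from exactly one $x$, and $C(Y)$ splits $D_x$ if and only
if $Y$ splits $\iota(D_x)$.

Now a pair $w,w'\in D_x$ with $\iota(w)\ne\iota(w')$ is the same thing
as a non-empty reduced closed path at $x_0$, reading $\bar ww'$, with
a marked visit to $x$.  So $\iota(D_x)$ has at least two elements if
and only if $x$ lies in $\Gamma_A(H)$.  In that case every $w\in D_x$
belongs to such a pair, so the letters in $\iota(D_x)$ are those that
can be read from $x$ in $\Gamma_A(H)$.  Since $1\in D_x$ exactly when
$x=x_0$, we have $\iota(D_x)=L(x)$.
\end{proof}

The \emph{Cayley tree} $T_B$ of a basis $B$ has vertex set $F$ and a
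$b$-edge $\{g,gb\}$ for each $g\in F$ and $b\in B$.

\begin{corollary}\label{corol side}
Let $B$ be any basis of $F$.  If $X\subseteq F$ splits exactly one
edge of $T_B$, and this is a $b$-edge, then $\capac(X)=d_B(b)$.
\end{corollary}

\begin{proof}
Capacities do not depend on the basis, so we may assume that $B=A$.
If the edge is $\{g,gb\}$, then $X$ is $gC(\{b\})$ or its complement.
By Lemmas~\ref{lemma capacity} and~\ref{lemma links}, $\capac(X)$ is
the number of vertices whose link contains $b$, which is $d_A(b)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Local and global minima}\label{sec minima}

\subsection{The effect of a Whitehead automorphism}\label{sec move}

Let $v\in\tilde A$.  As in \cite{RVW}, a \emph{$v$-cut} is a set
$Y\subseteq\tilde A$ with $v\in Y$ and $\bar v\notin Y$.  Let
$\epsilon\colon\tilde A\to\{0,1\}$ be its characteristic function.
The \emph{Whitehead automorphism} $\phi_{v,Y}$ fixes $v$ and maps each
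$a\in A\setminus\{v,\bar v\}$ to
$v^{\epsilon(a)}\,a\,v^{-\epsilon(\bar a)}$.  Here is Gersten's
formula, in a version with a base vertex.

\begin{proposition}\label{prop formula}
$|\phi_{v,Y}(H)|-|H|=\capac(C(Y))-d_A(v)$.
\end{proposition}

\begin{proof}
The basis $B=\phi_{v,Y}\inv(A)$ is obtained by replacing each $a\in
A\setminus\{v,\bar v\}$ by $a'=v^{-\epsilon(a)}\,a\,v^{\epsilon(\bar
a)}$.  The $a'$-edges of $T_B$ are the pairs
$\{hv^{\epsilon(a)},hav^{\epsilon(\bar a)}\}$ with $h\in F$.  Thus
$T_B$ arises from $T_A$ by sliding: for all $h\in F$ and $y\in
Y\setminus\{v\}$, the end $h$ of the edge $\{h,hy\}$ moves to $hv$,
while the edges $\{h,hv\}$ stay in place.

For $a\in A\setminus\{v,\bar v\}$, the only edge of $T_A$ split by
$C(\{a\})$ is $\{1,a\}$, so no end slides into or out of this set.
It therefore splits exactly one edge of $T_B$, an $a'$-edge, and
$d_B(a')=d_A(a)$ by Corollary~\ref{corol side}.

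The edges of $T_A$ split by $C(Y)$ are the $\{1,y\}$ with $y\in Y$.
Since $\bar v\notin Y$, an edge $\{h,hv\}$ is split only when $h=1$.
So the ends that change sides are those which slide from $1$ to $v$,
namely one end of each edge $\{1,y\}$ with $y\in Y\setminus\{v\}$.
Hence $\{1,v\}$ is the only edge of $T_B$ split by $C(Y)$, and
$d_B(v)=\capac(C(Y))$.  We conclude by (\ref{eq size}).
\end{proof}

\begin{example}
For $H=\langle ab\rangle$, the links are $\{1,a,\bar b\}$ and $\{\bar
a,b\}$.  The $\bar a$-cut $Y=\{\bar a,b\}$ splits neither of them and
$d_A(a)=1$, so $\phi_{\bar a,Y}$ lowers the size by $1$.  Indeed, it
maps $b$ to $\bar ab$, and $ab$ to $b$.
\end{example}

\subsection{Local minima are global}\label{sec global}

Say that $H$ is \emph{locally minimal} if $\capac(C(Y))\ge d_A(v)$ for
every $v\in\tilde A$ and every $v$-cut $Y$.  In that case
\begin{equation}\label{eq local}
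\capac(C(Y))\ge d_A(v)\quad\text{whenever $Y\subseteq\hat A$ splits
$\{v,\bar v\}$,}
\end{equation}
because whichever of $Y$ and $\hat A\setminus Y$ avoids $1$ is a
$v$-cut or a $\bar v$-cut.  The next lemma extends this inequality
from the sets $C(Y)$ to a class of sets which is large enough to see
all the other bases.

Say that $X\subseteq F$ \emph{separates the powers of $a$} if one of
$X$ and $F\setminus X$ contains all the $a^k$ with $k>0$, and the
other contains all the $a^k$ with $k<0$.

\begin{lemma}\label{lemma key}
Let $H$ be locally minimal and let $a\in A$.  If $X\subseteq F$
separates the powers of $a$ and splits only finitely many edges of
$T_A$, then $\capac(X)\ge d_A(a)$.
\end{lemma}

\begin{proof}
For a reduced word $p\ne1$, the \emph{cone} $C_p$ is the set of
reduced words with prefix $p$.  It spans a subtree of $T_A$, so a cone
split by $X$ contains an edge split by $X$.  As an edge lies in
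finitely many cones, $X$ splits finitely many cones.  We use only this
finiteness property, and we argue by induction on the number of split
cones.

If no cone is split, then $X=C(Y)$ for some $Y\subseteq\hat A$ which
splits $\{a,\bar a\}$, and (\ref{eq local}) applies.

Otherwise, let $p$ be a longest word such that $X$ splits $C_p$, and
let $v$ be its last letter.  Replacing $X$ by its complement if
necessary, we assume that $pv\in X$.  None of the cones $C_{py}$, with
$y\in\tilde A\setminus\{\bar v\}$, is split by $X$.  Therefore
$$X\cap C_p=p\,C(Y),\quad\text{where }
Y=\{y\in\hat A\setminus\{\bar v\}\mid py\in X\}.$$
The set $Y$ contains $v$ and not $\bar v$, so (\ref{eq local}) and
Corollary~\ref{corol side} give $\capac(X\cap C_p)\ge
d_A(v)=\capac(C_p)$.  By Lemma~\ref{lemma capacity}, it follows that
$$\capac(X\cup C_p)\le\capac(X).$$

It remains to see that the induction hypothesis applies to $X\cup
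C_p$.  If $C_p$ contains a power $a^k$, then $pv$ is a power of $a$
whose exponent has the sign of $k$, so $a^k$ was already in $X$.  Thus
$X\cup C_p$ separates the powers of $a$.  Moreover, it splits fewer
cones than $X$: nothing changes for the cones disjoint from $C_p$,
those containing $C_p$ were already split by $X$, and those contained
in $C_p$, including $C_p$ itself, are not split by $X\cup C_p$.
\end{proof}

\begin{theorem}[Whitehead, Gersten]\label{thm global}
If $H$ is locally minimal, then $|H|\le|\phi(H)|$ for every
$\phi\in\Aut(F)$.
\end{theorem}

\begin{proof}
Let $B$ be a basis of $F$.  By (\ref{eq size}), it suffices to find a
bijection $\sigma\colon A\to B$ such that $d_A(a)\le d_B(\sigma(a))$
for all $a\in A$.

Let $M_{a,b}$ be the exponent sum of $b\in B$ in the expression of
$a\in A$ as a word over $B$.  The matrix $M$ is a change of basis
matrix for the abelianization of $F$, so some term in the expansion of
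its determinant is non-zero.  That is, there is a bijection
$\sigma\colon A\to B$ with $M_{a,\sigma(a)}\ne0$ for all $a$.

Fix $a\in A$ and let $b=\sigma(a)$.  Write the reduced $B$-word for
$a$ as $st\bar s$, with $t$ cyclically reduced.  Since $M_{a,b}\ne0$,
the word $t$ has a prefix $q$ ending in $b$ or $\bar b$.  Let $X$ be
the set of elements of $F$ whose reduced $B$-word starts with $sq$.
Then $X$ splits exactly one edge $e$ of $T_B$, a $b$-edge, so that
$\capac(X)=d_B(b)$.

For $k>0$, the reduced $B$-words for $a^k$ and $a^{-k}$ are $st^k\bar
s$ and $s\bar t^{\,k}\bar s$.  As $t$ and $\bar t$ start with
different letters, $X$ separates the powers of $a$.  Next, if $X$
splits an edge $\{g,gc\}$ of $T_A$, then $e$ lies on the $g$-translate
of the path of $T_B$ from $1$ to $c$, which leaves finitely many
possibilities for $g\in F$ and $c\in A$.  Lemma~\ref{lemma key} now
gives $d_A(a)\le\capac(X)=d_B(b)$.
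\end{proof}

\begin{example}
For $A=\{a,b\}$ and $H=\langle a^2b^2\rangle$, the links are $\{a,\bar
a\}$, $\{\bar a,b\}$, $\{b,\bar b\}$ and $\{\bar b,a,1\}$.  They join
the four letters in a cycle, so every $v$-cut splits at least two of
them.  Since $d_A(a)=d_A(b)=2$, the subgroup $H$ has minimum size in
its orbit.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%
\section{Main result}\label{sec main}

\subsection{Finding a cut of least capacity}\label{sec mincut}

A \emph{network} is a finite directed graph with a source, a sink, and
arc weights that are positive integers or $\infty$.  A cut of the
network is a set $S$ of nodes containing the source and not the sink,
and its weight is the total weight of the arcs leaving $S$.  We use
the augmenting path algorithm of Ford and Fulkerson \cite{FF}: in a
network with at most $k$ nodes and arcs, where the least weight $f$ of
a cut is finite, it finds a cut of weight $f$ in $O((f+1)k)$
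operations.  The network in the next proof is Lawler's \cite{Lawler}.

\begin{lemma}\label{lemma mincut}
Suppose that $\Gamma_A(H)$ is given and has $m$ edges.  For
$v\in\tilde A$ with $d_A(v)>0$, a $v$-cut $Y$ minimizing
$\capac(C(Y))$ can be found in $O(m\,d_A(v))$ operations.
\end{lemma}

\begin{proof}
Take as nodes the elements of $\hat A$ that occur in some link, and
two nodes $x',x''$ for each vertex $x$ of $\Gamma_A(H)$.  Draw an arc
$x'\to x''$ of weight $1$, and arcs $y\to x'$ and $x''\to y$ of weight
$\infty$ for each $y\in L(x)$.  Add an arc $1\to\bar v$ of weight
$\infty$.  The source is $v$ and the sink is $\bar v$.  This network
has $O(m)$ nodes and arcs.

If $S$ is a cut of finite weight, then $1\notin S$, so $Y=S\cap\hat A$
is a $v$-cut.  Whenever $Y$ splits $L(x)$, we must have $x'\in S$ and
$x''\notin S$.  By Lemma~\ref{lemma links}, $\capac(C(Y))$ is at most
the weight of $S$.  Conversely, given a $v$-cut $Y$, let $S$ consist
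of the nodes in $Y$, the $x'$ such that $L(x)$ meets $Y$, and the
$x''$ such that $L(x)\subseteq Y$.  The arcs leaving $S$ are the
$x'\to x''$ such that $Y$ splits $L(x)$, so $S$ has weight
$\capac(C(Y))$.

A cut of least weight therefore yields an optimal $Y$.  That weight is
at most $\capac(C(\{v\}))=d_A(v)$, whence the bound.
\end{proof}

\subsection{A fully polynomial algorithm}

We can now prove the theorem of Roig, Ventura and Weil.

\begin{theorem}\label{thm main}
The WMP for words, cyclic words, finitely generated subgroups and
conjugacy classes of such subgroups can be solved in time polynomial
in the size of the input and in $r$.  The time is $O(n^3\log(nr))$ if
the input consists of words of total length $n$, and
$O(n^3r^2\log(nr))$ if it is a Stallings graph with $n$ vertices.
\end{theorem}

\begin{proof}
By Section~\ref{sec reduction}, we may assume that the input is a
subgroup $H$.  Compute $\Gamma_A(H)$, and repeat the following round.
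\begin{quote}
For each $v\in\tilde A$ with $d_A(v)>0$, find a $v$-cut $Y$ minimizing
$\capac(C(Y))$.  If one of these pairs satisfies
$\capac(C(Y))<d_A(v)$, then output $(v,Y)$ and replace $H$ by
$\phi_{v,Y}(H)$.  If none does, then output $H$ and stop.
\end{quote}
By Proposition~\ref{prop formula}, every round but the last lowers
$|H|$, so there are at most $n$ rounds.  The final subgroup is locally
minimal, and it has minimum size in the orbit by Theorem~\ref{thm
global}.

Let $m$ be the initial number of edges of $\Gamma_A(H)$.  By (\ref{eq
size}), the number of edges never increases.  As $\sum_{v\in\tilde
A}d_A(v)\le2m$, the cuts in one round are found in $O(m^2)$ operations
(Lemma~\ref{lemma mincut}).  The new Stallings graph is obtained by
folding a graph with at most $3m$ edges, again in $O(m^2)$ operations
(Fact~\ref{fact folding}).  The total is $O(nm^2)$ operations, which
also covers reading a basis of the final subgroup off a spanning tree.
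If the input consists of words, then $m\le n$ and the initial folding
takes $O(n^2)$ operations.  If it is a graph, then $m\le nr$.  In both
cases an operation takes time $O(\log(nr))$.

Finally, if the input is a word or a cyclic word $u$, we apply each
automorphism to $u$ as it is found.  The current word is never longer
than $2|H|\le2n$, so this fits within the same bound.
\end{proof}

\begin{remark}
For words and cyclic words, \cite{RVW} gives the bound $O(n^2r^3)$,
which is better when $r$ is small.  This number of operations can be
achieved here too.  If $H$ is cyclic, all links but one have two
elements.  For a link $L(x)=\{y,z\}$, replace the nodes $x',x''$ by
two arcs $y\to z$ and $z\to y$ of weight $1$.  The network then has
$O(r)$ nodes and $O(n)$ arcs, and Dinic's algorithm \cite{Dinic},
which is the one used in \cite{RVW}, finds a minimum cut in $O(nr^2)$
operations.  Each round requires at most $2r$ cuts, and $O(n)$
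operations to update the word and its links.
\end{remark}

\subsection{Consequences}

The corollaries drawn in \cite{RVW} follow as well.  A subgroup has
size $1$ exactly when it is generated by a subset of $A$, so the free
factors of $F$ are the subgroups whose orbit has minimum size $1$.
Likewise, the primitive words are those whose orbit has minimum length
$1$.

\begin{corollary}
One can decide in time $O(n^3\log(nr))$ whether given words of total
length $n$ generate a free factor of $F$, and whether a word of length
$n$ is primitive.
\end{corollary}

In the WMP for tuples, one automorphism is applied to all the entries
and the sum of their sizes is to be minimized.

\begin{corollary}
The WMP for tuples of conjugacy classes of finitely generated
subgroups, and in particular for tuples of cyclic words, can be solved
in time polynomial in the total size of the input and in $r$.
\end{corollary}

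\begin{proof}
Let $H_1,\ldots,H_k$ represent the classes; we may assume that they
are non-trivial.  Let $\Delta_i$ be the \emph{cyclic core} of
$\Gamma_A(H_i)$, that is, the union of its non-empty cyclically
reduced closed paths.  It is computed by repeatedly removing all
leaves, its number of vertices is the size of the class of $H_i$, and
the Schreier graph of $H_i$ consists of $\Delta_i$ with trees
attached.  Define the numbers $d_B(b)$ and the links from the disjoint
union of the cyclic cores, with no symbol $1$.  Then (\ref{eq size})
holds for the total size, with constant term $\sum_i(1-\rank(H_i))$.

Now let $\capac(X)$ count the pairs $(i,gH_i)$ such that $gH_i\cap X$
and $gH_i\setminus X$ are both \emph{infinite}.  Lemma~\ref{lemma
capacity} holds with the same proof, reading ``has infinite
intersection with'' for ``meets''.

To verify Lemma~\ref{lemma links}, consider an edge $e$ leaving a
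vertex $x$ of the Schreier graph of $H_i$.  If $e$ lies outside
$\Delta_i$ and points away from it, then at most one reduced path from
$x$ to the base vertex starts with $e$.  If $e$ lies in $\Delta_i$ or
points towards it, then infinitely many do, since we may wind many
times around a cyclically reduced closed path before going to the base
vertex.  So the letters that start infinitely many words of the coset
$D_x$ form the link of $x$ if $x$ is in $\Delta_i$, and a singleton
otherwise.  This gives Lemma~\ref{lemma links}.

Corollary~\ref{corol side}, Section~\ref{sec minima} and the algorithm
use nothing about capacities beyond these two lemmas.  They apply as
before, with the node $1$ omitted from the network.
\end{proof}

\subsection{Two questions}

\paragraph{Comparing two minimal bases.}
To decide whether two subgroups lie in the same orbit, one also needs
the second half of the Whitehead--Gersten theorem, which connects the
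minimal elements of an orbit by size-preserving elementary moves.  It
plays no role in the WMP and is not proved here.  When $A$ and $B$ are
both minimal, every uncrossing made in the proof of Theorem~\ref{thm
global} preserves capacity.  Does this lead to an equally short proof
of the second half?

\paragraph{Reusing flows.}
Each round of the algorithm computes its cuts from scratch.  Can the
flows of one round be carried through the sliding of
Proposition~\ref{prop formula}, so as to give a subcubic bound that is
uniform in the rank?

%%%%%%%%%%%%%%%%%%%%%%
\end{document}
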